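\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}

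\begin{document}

\title{A height bound of optimal order in Andr\'e's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V \subset \A^2(\C)$ be a non-special curve defined over $\alg$, on which both coordinate functions have degree at most $d$. We prove that every point $(x,y) \in V$ whose coordinates are CM $j$-invariants satisfies $\max\{h(x),h(y)\} \leq C(d\,h(V) + d^2\log 2d)$, where $C$ is absolute and effectively computable. We also show that the term $d\,h(V)$ is best possible for every $d$. This improves a bound of Fowler, which has the term $26d^3h(V)$, depends on the field of definition, and requires the two degrees to differ. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{singular modulus} we mean the $j$-invariant $x$ of an elliptic curve with complex multiplication, and $\Delta_x$ will be the discriminant of its ring of endomorphisms. A \textit{special point} of $\A^2(\C)$ is a pair of singular moduli. The \textit{special curves} are the vertical and horizontal lines through special points and the modular curves $\Phi_\ell(X,Y)=0$. Any other irreducible curve is called \textit{non-special}.

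Andr\'e's theorem \cite{Andre} says that the special points on a non-special curve $V$ are finite in number. It was made effective by K\"uhne \cite{Kuhne12} and by Bilu, Masser, and Zannier \cite{BMZ}. Let $d_1=\deg X$ and $d_2=\deg Y$ be the degrees of the coordinate functions on $V$, and put $d=\max\{d_1,d_2\}$. We always suppose that $d_1,d_2>0$, since otherwise $V$ has no special point. For $V$ defined over a number field $K$ and with $d_1\neq d_2$, Fowler \cite[Theorem~1.1]{Fowler} proved that every special point $(x,y)\in V$ satisfies
\begin{equation}\label{eq:Fowler}
\max\{h(x),h(y)\}\leq c([K:\Q],d)+26\,d^3h(V),
\end{equation}
with an effectively computable $c([K:\Q],d)$. Heights are normalised as in \S\ref{sec:hts}.

Our main result replaces $d^3$ by its true order of magnitude. It holds for all non-special curves, and its additive term is polynomial in $d$ and does not involve $K$.

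\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $C$ with the following property. Let $V\subset\A^2(\C)$ be a non-special curve defined over $\alg$, with $d_1,d_2,d$ as above. Then every special point $(x,y)\in V$ satisfies
\begin{equation}\label{eq:main}
\max\left\{\frac{h(x)}{d_1},\frac{h(y)}{d_2}\right\}\leq C\bigl(h(V)+\min\{d_1,d_2\}\log 2d\bigr).
\end{equation}
In particular,
\[ \max\{h(x),h(y)\}\leq C\bigl(d\,h(V)+d_1d_2\log 2d\bigr). \]
The same bounds hold with $\log|\Delta_x|$ and $\log|\Delta_y|$ in place of $h(x)$ and $h(y)$.
\end{thm}

One of our inputs is cited from a preprint. It is the theorem of OpenAI \cite{OpenAI} that Dirichlet $L$-functions do not vanish for $\re s>7/8$. We use it only in Proposition~\ref{prop:analytic}, and any fixed zero-free half-plane $\re s>1-\epsilon$ would serve.

\subsection{Optimality}

For every pair of degrees, the coefficient of $h(V)$ in Theorem~\ref{thm:main} is of the right order in both coordinates.

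\begin{thm}\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For all $d_1,d_2\geq1$, there are non-special curves $V$ over $\alg$ of arbitrarily large height, with $\deg X=d_1$ and $\deg Y=d_2$, which contain a special point $(x,y)$ such that
\[ h(x)\geq c\,d_1h(V)\quad\text{and}\quad h(y)\geq c\,d_2h(V). \]
\end{thm}

The proof also shows that the constant in \eqref{eq:main} is at least $1/2$. We have not determined its best value, and we do not claim that the additive term in \eqref{eq:main} is optimal.

\subsection{Uniformity in Andr\'e's theorem}

Pila \cite{Pila09} showed, ineffectively, that the discriminants of the special points on $V$ are bounded in terms of $[K:\Q]$ and $d$ alone. K\"uhne \cite{Kuhne13} and Binyamini \cite{Binyamini} made this effective away from one possible exceptional CM field, and Fowler \cite{Fowler2} gave an effective bound of this kind for the hypersurfaces $a_1X_1^m+\dots+a_nX_n^m=b$. The exclusion of Landau--Siegel zeros by OpenAI now makes the class number bounds effective for all fields; see the account in \cite{Pila26}. So, when $[K:\Q]$ is fixed, an effective bound that is free of $h(V)$ is already available.

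All of these bounds grow with $[K:\Q]$, as any bound free of $h(V)$ must. Theorems~\ref{thm:main} and \ref{thm:sharp} determine how large a special point can be when $K$ is unrestricted. The main difficulty comes from curves defined over a large subfield of $\Q(x,y)$. Such a curve may contain only one of the Galois conjugates of $(x,y)$, so the usual comparison of the Galois orbit with a count of special points on $V$ gives nothing.

\subsection{Strategy of proof}

Let $a$ be the vector of coefficients of an equation of $V$. We form a determinant whose entries are values of polynomials, and of their derivatives, at the conjugates of $(x,y,a)$. The polynomials have degree $L$ in $x$ and in $y$, and degree $M=AdL$ in $a$, where $A$ is a large constant. If \eqref{eq:main} fails, then $a$ has such small height that the size of the determinant is controlled by $L$ alone.

At a prime $p$ which is inert in both CM fields, the conjugates of $(x,y)$ are supersingular and so fall into at most $p^2$ residue classes. The determinant is therefore divisible by a high power of $p$. Summing over $p$, we obtain in Section~\ref{sec:upper} an upper bound for the rank of the evaluation map, with a constant independent of $A$. In Section~\ref{sec:lower}, the equation of $V$ gives a lower bound for the same rank which is proportional to $A$. The lower bound needs separate arguments when $x$ has small degree and when $(x,y)$ lies on a modular curve of small level.

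The derivatives, which are taken in the direction of $a$, are what gives the optimal dependence on $d$. Since $a$ has about $d^2$ coordinates, a determinant of values alone would in general have enough rows only for $\log L$ of order $h(y)/d^2$. With derivatives, we can take $\log L$ of order $h(y)$.

The $p$-adic determinant method is due to Heath-Brown \cite{HB}, following Bombieri and Pila \cite{BP}, and its use with many primes at once is due to Salberger \cite{Salberger}. Bombieri and Zannier \cite{BZ} bounded heights from below by exploiting the clustering of conjugates in few residue classes. Our zero estimate follows the method of Philippon \cite{Philippon} and of Faltings's product theorem \cite{Faltings}. Like \cite{Fowler}, we use Habegger's quasi-equivalence of heights \cite{Habegger}. We also use Edixhoven's characterisation of special curves \cite{Edixhoven} and Abramovich's gonality bound \cite{Abramovich}.

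\section{Preliminaries}

Except in Section~\ref{sec:sharp}, the constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute and effectively computable.

\subsection{Heights}\label{sec:hts}

We write $h$ for the absolute logarithmic Weil height \cite[\S1.5]{BG}. The height of a non-zero polynomial is the projective height of its coefficients, with the maximum norm at every place. The height $h(V)$ is that of an irreducible equation of $V$. A root of a non-zero $f\in\alg[X]$ has height at most $h(f)+\log2$.

Given a number field $\Omega$, let $\E_\infty$ and $\E_p$ denote the averages over all embeddings $\iota$ of $\Omega$ into $\C$ and $\C_p$ respectively. We normalise $v_p(p)=1$ and $|p|=1/p$ on $\C_p$. For a non-zero algebraic integer $\cD\in\Omega$, the product formula reads
\begin{equation}\label{eq:product}
0\leq\sum_p\E_p[v_p(\iota\cD)]\log p=\E_\infty[\log|\iota\cD|].
\end{equation}

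\begin{prop}[{\cite[Theorem~1]{Habegger}}]\label{prop:quasi}
Let $V\subset\A^2$ be an irreducible curve over $\alg$ with $d_1,d_2>0$, and let $(x,y)\in V(\alg)$. Put $B=\max\{h(x)/d_1,h(y)/d_2\}$. Then
\[ \left|\frac{h(x)}{d_1}-\frac{h(y)}{d_2}\right|\leq5B^{1/2}\Bigl(h(V)+\log\bigl(2^{\min\{d_1,d_2\}}(d_1+1)(d_2+1)\bigr)\Bigr)^{1/2}. \]
\end{prop}

\subsection{Singular moduli}

We refer to \cite{Cox,Lang} for the following facts. A singular modulus $x$ is an algebraic integer. Its degree is the class number of $\Delta_x$, which is at most $|\Delta_x|$. The Galois closure of $\Q(x)$ is unramified at the primes not dividing $\Delta_x$. If $(\Delta_x/p)=-1$, then by Deuring's theorem every conjugate of $x$ in $\C_p$ reduces to a supersingular $j$-invariant. There are at most $p$ of these.

\begin{thm}[\cite{OpenAI}]\label{thm:QRH}
No Dirichlet $L$-function, including the Riemann zeta function, has a zero with $\re s>7/8$.
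\end{thm}

\begin{prop}\label{prop:analytic}
Let $x,y$ be singular moduli.
\begin{enumerate}
\item We have $\log|\Delta_x|\ll h(x)+1\ll\log|\Delta_x|$ and $[\Q(x):\Q]\gg|\Delta_x|^{1/3}$.
\item There is an effective absolute constant $c_0\geq3$ such that, if $\varepsilon\in\{\pm1\}$ and $t\geq c_0(\log|\Delta_x\Delta_y|)^{20}$, then
\[ \sum_{\substack{t<p\leq2t\\(\Delta_x/p)=(\Delta_y/p)=\varepsilon}}\log p\geq\frac t5. \]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first inequality is \cite[(1.6)]{BHK}. Write $\Delta_x=f^2D$ with $D$ fundamental, and let $\chi=(D/\cdot)$. As there is no exceptional zero, \cite[Theorem~11.4]{MV} gives
\[ L(1,\chi)\gg1/\log|D|\quad\text{and}\quad (L'/L)(1,\chi)\ll\log|D|. \]
The bound for the degree follows from the class number formula, \cite[Theorem~7.24]{Cox}, and $\varphi(f)\gg f^{2/3}$. By the formula of Nakkajima and Taguchi \cite{NT}, the stable Faltings height $h_{\mathrm F}$ of an elliptic curve with $j$-invariant $x$ is at most $\frac14\log|\Delta_x|+\frac12(L'/L)(1,\chi)+O(1)$. Finally, $h(x)\ll\max\{1,h_{\mathrm F}\}$ by \cite[(3.19)]{Pazuki}.

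(2) Let $q=|\Delta_x\Delta_y|$. By Theorem~\ref{thm:QRH} and the explicit formula, every character $\chi$ modulo $q$ satisfies
\[ \sum_{t<p\leq2t}\chi(p)\log p=\delta_\chi t+O\bigl(t^{7/8}\log^2(qt)\bigr), \]
where $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. Now expand the indicator function $\frac14(1+\varepsilon(\Delta_x/p))(1+\varepsilon(\Delta_y/p))$ for $p\nmid q$. The main term is $t/4$ or $t/2$.
\end{proof}

\subsection{Modular polynomials}\label{sec:mod}

The polynomial $\Phi_\ell\in\Z[X,Y]$ is absolutely irreducible and monic in $X$. It has degree $\psi(\ell)=\ell\prod_{p\mid\ell}(1+1/p)$ in each variable, and $h(\Phi_\ell)\ll\psi(\ell)\log2\ell$ by \cite{Cohen}. The smooth projective model of $\Phi_\ell=0$ is $X_0(\ell)$, whose genus is at most $\psi(\ell)$. By \cite[Theorem~0.1]{Abramovich}, every non-constant function on $X_0(\ell)_\C$ has degree at least $7\psi(\ell)/800$.

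The next result is proved by Edixhoven's method.

\begin{prop}\label{prop:Edix}
Let $(x,y)$ be a special point, and let $t\geq c_0(\log|\Delta_x\Delta_y|)^{20}$ satisfy $[\Q(x):\Q]>t$ and $[\Q(y):\Q]>18t^4$. If a non-zero polynomial in $\Q[X,Y]$ of degree at most $t$ vanishes at $(x,y)$, then $\Phi_\ell(x,y)=0$ for some $\ell$ with $\psi(\ell)\leq t$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a $\Q$-irreducible curve of degree at most $t$ through $(x,y)$. Choose a prime $p\in(t,2t]$ with $(\Delta_x/p)=(\Delta_y/p)=1$. Let $\mathrm T_p$ be the Hecke correspondence on $\A^2$ given by a $p$-isogeny in each coordinate. A Frobenius element at $p$ sends $(x,y)$ to a point of $\mathrm T_p(x,y)$. Hence $(x,y)$ and all its conjugates lie in $\Gamma\cap\mathrm T_p\Gamma$.

The intersection number of these two curves in $\pr\times\pr$ is at most $2t^2(p+1)^2\leq18t^4$. They therefore share a component, and so $\Gamma\subset\mathrm T_p\Gamma$. Every geometric component of $\Gamma$ contains a special point, and $p$ exceeds both $3$ and the degrees of the projections of these components. Under these conditions, \cite[Theorem~4.1]{Edixhoven} states that all the components are special. They are neither vertical nor horizontal, because $x$ and $y$ have degree greater than $t$.
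\end{proof}

\section{A zero estimate and two $p$-adic lemmas}

The results of this section do not involve special points.

\subsection{The zero estimate}

Let $U=(U_1,\dots,U_N)$ be variables. For a multi-index $\mu$, let $\partial^\mu=(\mu!)^{-1}(\partial/\partial U)^\mu$. This operator preserves integrality of coefficients. Given $s\in\Q[X,Y,U]$ and a point or subvariety $W$ of $\A^2\times\A^N$, let $\ord_Ws$ be the least $|\mu|$ such that $\partial^\mu s$ does not vanish identically on $W$, or $\infty$ if there is none. Note that we do not differentiate with respect to $X$ or $Y$.

\begin{lem}\label{lem:zero}
Let $S$ be $\A^2$ or a $\Q$-irreducible curve in $\A^2$. Let $\xi\in(S\times\A^N)(\alg)$, and let $\Lambda\geq\tau\geq1$ be integers. There is a $\Q$-irreducible subvariety $W\subset S\times\A^N$ containing $\xi$ such that:
\begin{enumerate}
\item $\ord_Ws\geq\ord_\xi s-(N+2)\tau$ for every $s\in\Q[X,Y,U]$ of degree at most $\Lambda$;
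\item $\deg W\leq(\deg S)\Lambda^c(N\Lambda/\tau)^N$, where $c$ is the codimension in $S$ of the closure of the projection of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geq0$, let $J_i$ be the ideal of $\Q[S][U]$ generated by the polynomials $s$ with $\deg s\leq\Lambda$ and $\ord_\xi s>i\tau$. The zero sets of the $J_i$ increase with $i$, and their dimensions at $\xi$ lie between $0$ and $N+2$. So, for some $i\leq N+2$, the zero sets of $J_i$ and $J_{i+1}$ have a common $\Q$-irreducible component $W$ through $\xi$.

If $\deg s\leq\Lambda$ and $|\mu|<\ord_\xi s-i\tau$, then $\partial^\mu s\in J_i$. This proves (1). It also shows that the generators of $J_{i+1}$ satisfy $\ord_Ws>\tau$.

Let $\kappa$ be the function field of the projection of $W$, and let $e$ be the codimension of the generic fibre $W_\kappa$ in $\A^N_\kappa$. The local ring $\cO_W$ of $S\times\A^N$ along $W$ surjects onto the local ring of $\A^N_\kappa$ along $W_\kappa$, which is regular of dimension $e$. Since $\kappa$ has characteristic $0$, the ideal $J_{i+1}$ maps into the $(\tau+1)$-th power of the maximal ideal. Hence
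\[ \operatorname{length}(\cO_W/J_{i+1}\cO_W)\geq\binom{\tau+e}{e}\geq(\tau/N)^e. \]
The ring $\cO_W$ is Cohen--Macaulay of dimension $c+e$, and $c+e$ general linear combinations of the generators of $J_{i+1}$ form a system of parameters. So the length is at most their intersection multiplicity along $W$. By B\'ezout's theorem, this is at most $(\deg S)\Lambda^{c+e}/\deg W$. As $e\leq N$, we obtain (2).
\end{proof}

\subsection{Moving a point to a generic fibre}

Given a prime $p$, write $\cO$ for the valuation ring of $\C_p$. A bar denotes reduction modulo its maximal ideal, and vectors are given the maximum norm. Let $b\in\{1,2\}$, and let $Z$ denote the coordinates on $\A^b$.

\begin{lem}\label{lem:move}
Let $W\subset\A^b\times\A^\nu$ be a $\Q$-irreducible variety of degree at most $\delta$ which dominates $\A^b$, and let $p$ be a prime. There is a non-zero $\theta_p\in\F_p[Z]$ of degree at most $\delta$ with the following property. Let $(z,a)\in W(\cO)$ satisfy $\theta_p(\bar z)\neq0$. Let $z'\in\cO^b$ have algebraically independent coordinates over $\Q$ and satisfy $|z-z'|\leq1/p$. Then there is a point $(z',a')\in W(\cO)$ with $|a-a'|\leq p^{-1/\delta}$.
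\end{lem}

\begin{proof}
Put $k=\dim W-b$, and let $\lambda=(\lambda_0,\dots,\lambda_k)$ denote a tuple of affine linear forms on $\A^\nu$. The triples $(z,a,\lambda)$ with $(z,a)\in W$ and $\lambda(a)=0$ form an irreducible variety. Its projection to $(Z,\lambda)$-space is dense in a hypersurface. Let $\Psi\in\Z[Z,\lambda]$ be a primitive irreducible equation of this hypersurface.

Over $\Q(Z)$, the polynomial $\Psi$ is the Chow form of the generic fibre of $W$, so its degree in $\lambda_0$ is at most $\delta$. Its degree in $Z$ is also at most $\delta$. Indeed, for general $\lambda$, the zeros of $\Psi(\cdot,\lambda)$ on a general line are simple, and they come from distinct components of a linear section of $W$. Regard $\Psi$ as a polynomial in $\lambda$, and let $\theta_p$ be a non-zero coefficient of its reduction modulo $p$.

Now let $z,a,z'$ be as in the statement, and let $W'$ be the projective closure of the fibre of $W$ over $z'$. Then $\Psi(z',\cdot)$ is a Chow form of $W'$, and its reduction is non-zero. The reduction of $W'$ has dimension $k$. Choose $\lambda_1,\dots,\lambda_k$ over $\cO$, vanishing at $a$, whose reductions cut it in a finite set. Then
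\[ \Psi(z',\lambda_0,\lambda_1,\dots,\lambda_k)=\gamma\prod_j\lambda_0(w_j) \]
as polynomials in $\lambda_0$. Here the $w_j=(w_{j0},\dots,w_{j\nu})$ are at most $\delta$ vectors of norm $1$ representing points of $W'$, and $\lambda_0$ is homogenised.

We claim that $|\gamma|=1$. Every zero of the reduction of $\Psi(z',\cdot)$ lifts to a zero over $\cO$. It therefore consists of forms with a common zero on the reduction of $W'$. So any $\lambda_0$ whose reduction misses the above finite set makes the left-hand side a unit, which proves the claim.

Finally, take $\lambda_0$ over $\cO$ vanishing at $a$ and otherwise with general reduction, so that $|\lambda_0(w_j)|=\max_i|w_{ji}-a_iw_{j0}|$ for every $j$. Since $\Psi(z,\lambda)=0$, we have $|\Psi(z',\lambda)|\leq1/p$. Hence $|\lambda_0(w_j)|\leq p^{-1/\delta}$ for some $j$. This forces $|w_{j0}|=1$, and we may take $a_i'=w_{ji}/w_{j0}$.
\end{proof}

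The condition $\theta_p(\bar z)\neq0$ will be secured by the following lemma.

\begin{lem}\label{lem:spread}
Let $H\geq1$ and $\delta\in\Z_{>0}$. Let $z$ be a $b$-tuple of algebraic integers of height at most $H$, at which no non-zero polynomial in $\Q[Z]$ of degree at most $16\delta$ vanishes. Let $\Sigma$ be a set of primes unramified in the Galois closure $\Omega$ of $\Q(z)$. Suppose that, for each $p\in\Sigma$, some non-zero $\theta_p\in\F_p[Z]$ of degree at most $\delta$ vanishes at $\overline{\iota z}$ for at least a quarter of the embeddings $\iota\colon\Omega\to\C_p$. Then $\sum_{p\in\Sigma}\log p\ll\delta H$.
\end{lem}

\begin{proof}
The $\nu=\binom{16\delta+b}{b}$ monomials $z^\alpha$ with $|\alpha|\leq16\delta$ are linearly independent over $\Q$. So there are $\sigma_1,\dots,\sigma_\nu\in\Gal(\Omega/\Q)$ with $\cD=\det(\sigma_iz^\alpha)\neq0$. We have $\E_\infty[\log|\iota\cD|]\ll\nu\delta H$.

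Let $p\in\Sigma$. The multiples of $\theta_p$ of degree at most $16\delta$ form a space of dimension at least $\binom{15\delta+b}{b}\geq7\nu/8$. For a given $\iota$, the rows with $\theta_p(\overline{\iota\sigma_iz})=0$ therefore have rank at most $\nu/8$ after reduction. If there are $\nu_\iota$ such rows, then $v_p(\iota\cD)\geq\nu_\iota-\nu/8$, because $p$ is unramified. As $\E_p[\nu_\iota]\geq\nu/4$, the result follows from \eqref{eq:product}.
\end{proof}

\section{Special points of large height}\label{sec:setup}

In Sections~\ref{sec:setup}--\ref{sec:lower}, we suppose that $(x,y)\in V$ is a special point for which \eqref{eq:main} fails. Let $A$ be a positive integer, to be fixed in \S\ref{sec:proof}. We assume throughout that $C$ is sufficiently large in terms of $A$. \textit{No implied constant will depend on $A$ or $C$.}

Put $m=d_2$ and $n=d_1$. By symmetry, we may assume that $m\geq n$. Set
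\[ N=(m+1)(n+1)-1,\qquad B=\max\{h(x)/n,h(y)/m\},\qquad H=mB. \]
Our hypothesis is that
\begin{equation}\label{eq:hyp}
B>C(h(V)+n\log2m).
\end{equation}
By Proposition~\ref{prop:quasi}, both $h(x)/n$ and $h(y)/m$ are at least $B/2$. Hence
\begin{equation}\label{eq:hts}
\frac{H}{2m}\leq h(x)\leq H\quad\text{and}\quad\frac H2\leq h(y)\leq H.
\end{equation}
Also $H\geq Cmn\log2m\gg CN\log N$. So we may assume that $A,m,N\leq H$, and that $(N\log H)/H$ is smaller than any given absolute constant.

\subsection{Three cases}

Let $Q_0=\lfloor[\Q(y):\Q]^{1/14}\rfloor$. By \eqref{eq:hts} and Proposition~\ref{prop:analytic}, we have $H\ll\log Q_0\ll H$ and $\log|\Delta_x\Delta_y|\ll H$. We distinguish three cases.
\begin{enumerate}
\item The \textit{vertical case}: $[\Q(x):\Q]\leq Q_0$. Let $G\in\Z[X]$ be the minimal polynomial of $x$.
\item The \textit{modular case}: (1) fails, and $\Phi_\ell(x,y)=0$ for some $\ell$ with $\psi(\ell)\leq Q_0$. Let $G=\Phi_\ell$.
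\item The \textit{generic case}: (1) and (2) both fail.
\end{enumerate}
In the first two cases, let $S\subset\A^2$ be the curve $G=0$, and put
\[ b=1,\quad\beta=\deg_XG,\quad Z=Y,\quad z=y,\quad Q=Q_0. \]
In the generic case, let $S=\A^2$, and put
\[ b=2,\quad\beta=1,\quad Z=(X,Y),\quad z=(x,y),\quad Q=\lfloor Q_0^{1/13}\rfloor. \]
In every case, $Z\colon S\to\A^b$ is finite of degree $\beta$, and
\begin{equation}\label{eq:Q}
H\ll\log Q\ll H,\qquad H^{10N}\leq Q,\qquad\beta\leq Q.
\end{equation}
Moreover,
\begin{equation}\label{eq:generic}
\text{no non-zero polynomial in $\Q[Z]$ of degree $\leq Q^{13}$ vanishes at $z$.}
\end{equation}
This is clear if $b=1$. If $b=2$, it is Proposition~\ref{prop:Edix} with $t=Q_0$.

\subsection{The auxiliary polynomials}

We label the pairs $(i,j)$ with $0\leq i\leq m$ and $0\leq j\leq n$ by $e=i+(m+1)j\in\{0,\dots,N\}$. Let $F=\sum_ea_eX^iY^j$ be an irreducible equation of $V$. Every ideal of a number field becomes principal in a finite extension, so we may scale $F$ to make the $a_e$ algebraic integers which generate the unit ideal. Fix a finite Galois extension $\Omega/\Q$ containing $x$, $y$ and the $a_e$. Then
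\[ h(V)=\E_\infty\bigl[\log\max_e|\iota a_e|\bigr]. \]

Put $\xi=(x,y,a_1,\dots,a_N)$, and define $U_0\in\Z[X,Y,U_1,\dots,U_N]$ by the relation
\begin{equation}\label{eq:relation}
\sum_{e=0}^NU_eX^iY^j=0.
\end{equation}
Since $F(x,y)=0$, we have $U_0(\xi)=a_0$. Let
\[ L=Q^4,\qquad M=AmL, \]
and let $\cP$ be the $\Q$-vector space spanned by the \textit{standard polynomials}
\[ X^iY^jU^\alpha=X^iY^jU_0^{\alpha_0}\cdots U_N^{\alpha_N},\qquad 0\leq i,j\leq L,\quad|\alpha|=M. \]
These are forms of degree $M$ in $U=(U_1,\dots,U_N)$, with coefficients in $\Z[X,Y]$. From \eqref{eq:hyp} and \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:small}
M\bigl(h(V)+\log(N+1)\bigr)\leq LH\quad\text{and}\quad\log\dim\cP\leq L.
\end{equation}

\begin{lem}\label{lem:arch}
If $|\mu|\leq L/m$, then $\E_\infty[\log\max_s|\iota\partial^\mu s(\xi)|]\leq5LH$, where $s$ runs over the standard polynomials.
\end{lem}

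\begin{proof}
The number $\partial^\mu s(\xi)$ is a Taylor coefficient of $x^iy^j$ times a product of $M$ linear forms in $U$. Each form takes one of the values $a_e$ at $\xi$, and its non-zero coefficients have the shape $\pm x^{i'}y^{j'}$ with $i',j'\leq m$. Since $\binom{M}{|\mu|}N^{|\mu|}\leq(N+1)^M$, we obtain
\[ |\iota\partial^\mu s(\xi)|\leq(N+1)^M\bigl(\max_e|\iota a_e|\bigr)^{M-|\mu|}\max\{1,|\iota x|\}^{2L}\max\{1,|\iota y|\}^{2L}. \]
Now use \eqref{eq:hts} and \eqref{eq:small}.
\end{proof}

For an integer $T\geq1$, put
\[ \rho(T)=\dim_\Q\bigl(\cP/\{s\in\cP:\ord_\xi s\geq T\}\bigr). \]
Let $R=\Q[S]$ be the coordinate ring of $S$, and write $R[U]_M$ for the module of forms of degree $M$ in $U_1,\dots,U_N$.

\begin{definition}
A pair $(T,\cM)$ is \textit{admissible} if $T$ is an integer with $1\leq T\leq L/m$, the $R$-module $\cM$ is a non-zero torsion-free quotient of $R[U]_M$, and every $s\in\cP$ with $\ord_\xi s\geq T$ maps to zero in $\cM$.
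\end{definition}

For such a pair, $\rho(T)$ is at least the dimension of the image of $\cP$ in $\cM$.

\section{Supersingular reduction}\label{sec:upper}

\begin{prop}\label{prop:upper}
There is an admissible pair $(T,\cM)$ such that
\[ \rho(T)\ll\beta L^b\rk\cM. \]
\end{prop}

\begin{proof}
\textit{Step 1: the choice of the pair.}
The elements of $\cP$ have total degree at most $\Lambda=5Am^2L\leq Q^5$. Put $\tau=\lfloor L/H^5\rfloor$, so that $N\Lambda/\tau\leq H^{10}$. Let $W$ be the variety given by Lemma~\ref{lem:zero}. As $\deg S\leq2\beta$, we see from \eqref{eq:Q} that
\[ \deg W\leq2Q^2\Lambda^c\leq Q^{13}. \]
The closure of the projection of $W$ contains $(x,y)$ and has degree at most $\deg W$. By \eqref{eq:generic}, it must be all of $S$. So $c=0$ and $\deg W\leq\delta$, where $\delta=2Q^2$.

For $t\geq1$, let $\cM_t=R[U]_M/\{s:\ord_Ws\geq t\}$. This module is torsion-free, because $W$ is irreducible and dominates $S$. It is non-zero, because $a_1,\dots,a_N$ are not all zero. Its rank $r_t$ thus lies between $1$ and $(M+1)^N$. The rank can double at most $N\log_2(M+1)$ times, so there is some $t\leq1+(N+3)\tau N\log_2(M+1)$ with $r_{t+(N+3)\tau}\leq2r_t$. Put
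\[ T=t+(N+2)\tau,\qquad\cM=\cM_t,\qquad r=r_t. \]
Then $T\ll H^3\tau\leq L/H^2$, so $T\leq L/m$. By Lemma~\ref{lem:zero}(1), the pair $(T,\cM)$ is admissible. By construction,
\begin{equation}\label{eq:double}
r_{T+\tau}\leq2r.
\end{equation}

Write $\rho=\rho(T)$, and suppose that $\omega\in[1,H]$ satisfies
\begin{equation}\label{eq:omega}
\rho\geq8\beta(\omega L)^br.
\end{equation}
Since $H$ is large, it is enough to prove that $\omega\ll1$.

\textit{Step 2: the determinant.}
Choose standard polynomials $s_1,\dots,s_\rho$ for which the vectors $(\partial^\mu s_j(\xi))_{|\mu|<T}$ are linearly independent over $\Q$. If we adjoin all the conjugates of their coordinates, these vectors become linearly independent over $\Omega$. So there are $\sigma_i\in\Gal(\Omega/\Q)$ and multi-indices $\mu_i$ with $|\mu_i|<T$ such that
\[ \cD=\det\bigl(\partial^{\mu_i}s_j(\sigma_i\xi)\bigr)_{1\leq i,j\leq\rho}\neq0. \]
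This is an algebraic integer. By Lemma~\ref{lem:arch} and \eqref{eq:small},
\begin{equation}\label{eq:detarch}
\E_\infty[\log|\iota\cD|]\leq6\rho LH.
\end{equation}

\textit{Step 3: the choice of primes.}
Consider the primes $p\in(Q^3,Q^4]$ with $(\Delta_x/p)=(\Delta_y/p)=-1$. By Proposition~\ref{prop:analytic}(2), the sum of $(\log p)/p$ over them is $\gg\log Q\gg H$. For each of them, let $\theta_p$ be given by Lemma~\ref{lem:move} for $W\subset\A^b\times\A^{N+2-b}$. When $b=1$, the coordinate $X$ is counted in the second factor.

If $b=1$, then $h(G)\ll\beta H$. The discriminant of $G$ with respect to $X$ is thus a non-zero element of $\Z[Y]$ of degree at most $2\beta^2$, with coefficients bounded by $\exp O(\beta^2H)$. In this case, discard the primes modulo which it vanishes identically, and multiply the other $\theta_p$ by it. In every case, $\deg\theta_p\leq4Q^2$.

Next, discard the primes for which $\theta_p(\overline{\iota z})=0$ for at least a quarter of the $\iota\colon\Omega\to\C_p$. By Lemma~\ref{lem:spread} and \eqref{eq:generic}, the sum of $\log p$ over all the discarded primes is $\ll Q^2H$. They all exceed $Q^3$. Hence the set $\Sigma$ of remaining primes satisfies
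\begin{equation}\label{eq:primes}
\sum_{p\in\Sigma}\frac{\log p}{p}\gg H.
\end{equation}

\textit{Step 4: the rows in one residue class.}
Fix $p\in\Sigma$, and put $k=\lfloor\omega L/p\rfloor$. As $Q^3<p\leq L$, we have
\begin{equation}\label{eq:k}
\frac{\omega L}{2p}\leq k\leq\frac{HL}{Q^3}\leq\frac\tau\delta.
\end{equation}
Fix also $\iota\colon\Omega\to\C_p$, and write $\iota\sigma_i\xi=(x_i,y_i,a^{(i)})$ and $\iota\sigma_iz=z_i$. Call the $i$-th row of $\iota\cD$ \textit{good} if $\theta_p(\bar z_i)\neq0$. Sort the good rows into classes according to the value of $(\bar x_i,\bar y_i)$. Both coordinates are supersingular, and $G(\bar x_i,\bar y_i)=0$ if $b=1$. So there are at most $\beta p^b$ classes.

We claim that the rows in a given class are congruent modulo $p^k$ to $\cO$-linear combinations of at most $2rk^b$ fixed vectors in $\cO^\rho$.

Since $p\nmid\Delta_x\Delta_y$, the $z_i$ in the class lie in an unramified extension of $\Q_p$, and so are congruent modulo $p$. Choose $z'\in\cO^b$, congruent to them modulo $p$, with algebraically independent coordinates. The points of $S(\cO)$ with the given reduction are parametrised, in terms of $Z$, by a pair $\phi(Z)$ of power series in $\cO[[Z-z']]$. This is trivial if $b=2$. If $b=1$, it follows from Hensel's lemma, as the discriminant of $G$ is a unit at $z'$.

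The point $\phi(z')$ is a generic point of $S$ over $\Q$. So the fibre $W'\subset\A^N_{\C_p}$ of $W$ above it is a base change of the generic fibre. By Lemma~\ref{lem:move}, each $a^{(i)}$ in the class is within $p^{-1/\delta}$ of a point of $W'$. Indeed, the point provided by that lemma lies above a point of $S$ with coordinate $z'$ and the given reduction, which can only be $\phi(z')$.

Let $\cN\subset\cO[U]_M$ consist of the forms vanishing to order at least $T+\tau$ at every point of $W'$. The module $\cO[U]_M/\cN$ is finitely generated and torsion-free, hence free. Its rank is $r_{T+\tau}$, which is at most $2r$ by \eqref{eq:double}. If $s\in\cN$, then $\partial^{\mu_i}s$ has integral coefficients and vanishes to order at least $\tau$ on $W'$. So, by \eqref{eq:k},
\[ |\partial^{\mu_i}s(a^{(i)})|\leq p^{-\tau/\delta}\leq p^{-k}. \]
Thus the map $s\mapsto\partial^{\mu_i}s(a^{(i)})\bmod p^k$ factors through $\cO[U]_M/\cN$.

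Now expand $s_j(\phi(Z),U)=\sum_\gamma(Z-z')^\gamma s_{j,\gamma}$, where $s_{j,\gamma}\in\cO[U]_M$. The $(i,j)$-th entry of $\iota\cD$ is congruent modulo $p^k$ to
\[ \sum_{|\gamma|<k}(z_i-z')^\gamma\,\partial^{\mu_i}s_{j,\gamma}(a^{(i)}). \]
The claim therefore holds with the vectors $(\eta(s_{j,\gamma}))_{1\leq j\leq\rho}$, where $|\gamma|<k$ and $\eta$ runs over the coordinate functions for a basis of $\cO[U]_M/\cN$.

\textit{Step 5: conclusion.}
By Step 4 and \eqref{eq:omega}, all the good rows are congruent modulo $p^k$ to integral vectors spanning a space of dimension at most $2\beta(pk)^br\leq\rho/4$. If there are $\rho_\iota$ good rows, then multilinearity of the determinant gives $v_p(\iota\cD)\geq k(\rho_\iota-\rho/4)$. By the choice of $\Sigma$, we have $\E_p[\rho_\iota]\geq3\rho/4$. Hence
\[ \E_p[v_p(\iota\cD)]\geq\frac{k\rho}{2}\geq\frac{\omega L\rho}{4p}\qquad\text{for every }p\in\Sigma. \]
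Together with \eqref{eq:product}, \eqref{eq:detarch} and \eqref{eq:primes}, this gives $\omega L\rho H\ll\rho LH$. So $\omega\ll1$.
\end{proof}

\section{Handling the three cases}\label{sec:lower}

We now use the relation \eqref{eq:relation} to bound $\rho(T)$ from below.

\begin{prop}\label{prop:lower}
Every admissible pair $(T,\cM)$ satisfies
\[ \rho(T)\geq\frac{A}{200}\,\beta L^b\rk\cM. \]
\end{prop}

Fix an admissible pair, and write $\rho=\rho(T)$ and $r=\rk\cM$. In the generic and vertical cases, we use the Kronecker substitution $Y=X^{m+1}$. Put
\[ \pi=Y-X^{m+1},\qquad f=\sum_{e=0}^NU_eX^e,\qquad g_e=\sum_{i=e+1}^NU_iX^{i-e-1}\quad(0\leq e<N). \]
The forms $g_0,\dots,g_{N-1}$ are obtained from $U_1,\dots,U_N$ by a unitriangular transformation over $\Z[X]$, and $f=U_0+Xg_0$. We have
\begin{equation}\label{eq:flip}
X^{e+1}g_e=f-\sum_{i=0}^eU_iX^i.
\end{equation}
Subtracting \eqref{eq:relation} from the definition of $f$ shows that
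\begin{equation}\label{eq:f}
f=\pi\sum_{e=0}^Nq_eU_e,\qquad\text{where }q_e\in\Z[X,Y]\text{ and }\deg_Yq_e<n.
\end{equation}
Below, $g^\gamma$ always denotes a monomial of degree $M$ in $g_0,\dots,g_{N-1}$.

\subsection{The generic case}

Here $R=\Q[X,Y]$. The localisation of $\cM$ at the prime $(\pi)$ is free of rank $r$. So $\cM/\pi\cM$ has rank $r$ over $\Q[X]$. It is generated by the $g^\gamma$, and we fix $r$ of these which are linearly independent in it.

For $k\geq0$, the polynomial $X^kg_e$ is congruent modulo $\pi$ to a $\Z$-linear combination of the $U_iX^l$ with $0\leq i\leq N$ and $0\leq l\leq\max\{k-1,N-1\}$. For $k\leq e$ this follows from the definition of $g_e$, and for $k>e$ it follows from \eqref{eq:flip} and \eqref{eq:f}. Apply this to the $M$ factors of $g^\gamma$ in turn. For $0\leq k\leq M$, we find that
\[ X^kg^\gamma\equiv s_{k,\gamma}\pmod\pi, \]
where $s_{k,\gamma}$ is a linear combination of the $X^lU^\alpha$ with $l<N$ and $|\alpha|=M$.

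Consider the polynomials $\pi^js_{k,\gamma}$ with $0\leq j\leq L/4m$ and $0\leq k\leq M$, for our $r$ values of $\gamma$. They lie in $\cP$. Their images in $\cM$ are linearly independent over $\Q$. Indeed, as $\cM$ is torsion-free, we could divide a non-trivial relation by the lowest power of $\pi$ occurring in it. Reducing modulo $\pi$ would then give a non-trivial relation between the $X^kg^\gamma$. Therefore
\[ \rho\geq rM\cdot\frac{L}{4m}=\frac A4L^2r. \]

\subsection{The vertical case}

Put $K=\Q(x)$, so that $R=K[Y]$ and $X$ is identified with $x$. Multiplying by powers of $X$ no longer produces independent elements. Instead, we use \eqref{eq:flip} to make a determinant small at the embeddings where $x$ is large.

Let $\cP_j\subset R[U]_M$ be the $K$-span of the $\pi^iU^\alpha$ with $j\leq i\leq L$ and $|\alpha|=M$. Since $\beta\leq L$, the image of $\cP$ in $R[U]_M$ is $\cP_0$. Write $\cP_j'$ for the image of $\cP_j$ in $\cP_0/\{s:\ord_\xi s\geq T\}$. Then $\cP'_0$ has dimension $\rho'=\rho/\beta$ over $K$.

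By \eqref{eq:f},
\begin{equation}\label{eq:filtration}
\pi^jfU^\alpha\in\cP_{j+1}\qquad\text{if }j\leq L-n\text{ and }|\alpha|=M-1.
\end{equation}
So, for $j\leq L-n$, the quotient $\cP_j'/\cP'_{j+1}$ is spanned by the $\pi^jg^\gamma$. Choose a basis of each quotient $\cP'_j/\cP'_{j+1}$, consisting of elements $\pi^jg^\gamma$ if $j\leq L-n$ and of elements $\pi^jU^\alpha$ otherwise. Together, these form a basis $s_1,\dots,s_{\rho'}$ of $\cP'_0$.

The space $\cP'_0/\cP'_{L-n+1}$ surjects onto $\cM/\pi^{L-n+1}\cM$, and $\cM$ is free of rank $r$ over $K[Y]$. Hence at least $r(L-n+1)\geq rL/2$ of the basis elements have the form $\pi^jg^\gamma$.

As before, there are $\sigma_i\in\Gal(\Omega/K)$ and $\mu_i$ with $|\mu_i|<T$ such that
\[ \cD=\det\bigl(\partial^{\mu_i}s_j(\sigma_i\xi)\bigr)_{1\leq i,j\leq\rho'} \]
is a non-zero algebraic integer. Note that $x\neq0$ by \eqref{eq:hts}, and put
\[ g_e^*=g_e-x^{-e-1}f=-\sum_{i=0}^eU_ix^{i-e-1}. \]
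By \eqref{eq:filtration}, replacing every $g_e$ by $g_e^*$ changes our basis of $\cP'_0$ by a unipotent matrix. It therefore leaves $\cD$ unchanged.

Let $\iota\colon\Omega\to\C$, and put $u=\max\{1,|\iota x|\}$. We estimate $\iota\cD$ using the $g_e$ if $u=1$, and using the $g_e^*$ if $u>1$. In either case, the absolute values of the coefficients of each of these forms, as a combination of $U_0,\dots,U_N$, have sum at most $N/u$. The corresponding sum for $\pi^j$, as a polynomial in $Y$, is at most $(2u^{2m})^L$. Since the $\sigma_i$ fix $x$, it follows from \eqref{eq:product} and Lemma~\ref{lem:arch} that
\[ 0\leq\rho'\bigl(\log\rho'+5LH+M\log N+L\log2+2mLh(x)\bigr)-\frac{rL}{2}Mh(x). \]
By \eqref{eq:small} and \eqref{eq:hts}, the bracket is at most $7LH+2mLh(x)\leq16mLh(x)$. Therefore
\[ \rho=\beta\rho'\geq\frac{\beta rM}{32m}=\frac{A}{32}\beta Lr. \]

\subsection{The modular case}

We first show that $\beta>n$. As $V$ is non-special, the resultant of $F$ and $\Phi_\ell$ with respect to $X$ is a non-zero polynomial with root $y$. If $\beta\leq n$, then
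\begin{align*}
h(y)&\leq\beta\bigl(h(V)+\log(N+1)\bigr)+m\bigl(h(\Phi_\ell)+2\log(\beta+1)\bigr)+\log2\\
&\ll m(h(V)+n\log2m)\leq H/C.
\end{align*}
This contradicts \eqref{eq:hts}.

Regard $X$ and $Y$ as functions on the curve $X_0(\ell)$ over $\Q$. Their polar divisors $D_X$ and $D_Y$ have degree $\beta$ and the same support. Put $D=mD_X+nD_Y$. The vector $(X^iY^j)_e$ defines an exact sequence of vector bundles
\[ 0\to\cO(-D)\to\cO^{N+1}\to\cE\to0, \]
where $\cO$ now denotes the structure sheaf. By \eqref{eq:relation}, we may identify the generic fibre of $\Sym^M\cE$ with $\Q(S)[U]_M$, in such a way that the basis of $\cO^{N+1}$ maps to $U_0,\dots,U_N$.

\begin{lem}\label{lem:slope}
Every non-zero quotient bundle of $\Sym^M\cE$ has slope at least $M\beta/120m$.
\end{lem}

\begin{proof}
Let $\hgt$ be the projective height on an algebraic closure of $\C(S)$, normalised so that a function on $X_0(\ell)$ has height equal to its degree. A quotient line bundle of the pullback of $\cE$ to a finite cover corresponds to a non-zero polynomial $P$ over this algebraic closure, of bidegree at most $(m,n)$, which vanishes at the point $(X,Y)$. The degree of the line bundle is $\hgt(P)$ times the degree of the cover.

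We claim that $\hgt(P)\geq\beta/120m$. The height is non-negative and additive on products of polynomials. So we may assume that $P$ is irreducible and has a coefficient equal to $1$.

Suppose that the coefficients of $P$ lie in $\C(S)$. They are not all constant, since otherwise $\Phi_\ell$ would divide $P$, whereas $\beta>n$. Abramovich's bound from \S\ref{sec:mod} then gives $\hgt(P)\geq7\beta/800>\beta/120$.

Otherwise, $P$ has a conjugate $P'\neq P$ over $\C(S)$. Also $P$ involves the first variable, since if not it would be a linear polynomial with root $Y$, and so defined over $\C(S)$. The resultant of $P$ and $P'$ in the first variable is non-zero, has height at most $2m\hgt(P)$, and vanishes at $Y$. Hence $\beta=\hgt(Y)\leq2m\hgt(P)$. This proves the claim.

By the Barton--Kleiman criterion, the claim means that $\cE$ remains nef after twisting by a $\Q$-divisor of degree $-\beta/120m$. Symmetric powers and quotients of nef $\Q$-twisted bundles are nef, and so have non-negative degree \cite[\S\S6.1--6.2]{Lazarsfeld}. The lemma follows.
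\end{proof}

Put $k=\lfloor AL/120\rfloor-2$. By Lemma~\ref{lem:slope}, every quotient bundle of $(\Sym^M\cE)(-kD_Y)$ has slope at least $2\beta$, which is at least twice the genus. By Serre duality, this bundle is generated by its global sections. Choose $r$ sections which are linearly independent in $\cM\otimes_R\Q(S)$, and multiply them by the elements of $H^0(\cO(kD_Y))$. By Riemann--Roch, the image of $H^0(\Sym^M\cE)$ in $\cM\otimes_R\Q(S)$ has dimension at least $r(k-1)\beta$ over $\Q$.

It remains to compare this image with that of $\cP$. Twist the exact sequence
\[ 0\to\Sym^{M-1}(\cO^{N+1})(-D)\to\Sym^M(\cO^{N+1})\to\Sym^M\cE\to0 \]
by $D+2D_Y$. Since $H^1(\cO(2D_Y))=0$, every global section of $\Sym^M\cE$ can be written as $\sum_\alpha u_\alpha U^\alpha$ with $u_\alpha\in H^0(\cO(D+2D_Y))$.

Let $u\in H^0(\cO(D+2D_Y))$, and write $G(t,Y)/(t-X)=\sum_{i<\beta}c_it^i$ with $c_i\in R$. Euler's formula for the dual basis of $1,X,\dots,X^{\beta-1}$ gives
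\[ u\,\frac{\partial G}{\partial X}=\sum_{i<\beta}\operatorname{Tr}_{\Q(S)/\Q(Y)}(uc_i)\,X^i. \]
The function $uc_i$ has at most $(m+n+2+2\beta)\beta\leq L$ poles, counted with multiplicity, and they all lie above $Y=\infty$. Its trace is therefore a polynomial in $Y$ of degree at most $L$. So multiplication by the non-zero function $\partial G/\partial X$ sends $H^0(\Sym^M\cE)$ into the image of $\cP$. We conclude that
\[ \rho\geq r(k-1)\beta\geq\frac{A}{200}\beta Lr. \]
This completes the proof of Proposition~\ref{prop:lower}.

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1$ be the implied constant in Proposition~\ref{prop:upper}. It is effective and does not depend on $A$. Fix an integer $A>200c_1$, and then fix $C$ large enough for the arguments of Sections~\ref{sec:setup}--\ref{sec:lower}. All the conditions imposed on $C$ there are effective and independent of $V$. If \eqref{eq:main} failed for some special point, then Propositions~\ref{prop:upper} and \ref{prop:lower} would contradict each other. This proves \eqref{eq:main}.

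The second inequality follows on multiplying by $d$. The bounds for the discriminants follow from Proposition~\ref{prop:analytic}(1), after increasing $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section, implied constants may depend on $d_1$ and $d_2$. We use the absolute Siegel lemma of Roy and Thunder \cite{RT}: a subspace of $\alg^{N+1}$ has a basis whose heights sum to at most the height of the subspace plus a constant depending on $N$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $m=d_2$, $n=d_1$ and $N=mn+m+n$. Consider the two sequences of singular moduli $j(2^k\sqrt{-1})$ and $j(2^k\sqrt{-3})$. In each, the heights tend to infinity by Proposition~\ref{prop:analytic}(1). Consecutive terms are $2$-isogenous, so their heights differ by a bounded amount \cite[Theorem~1.1]{Pazuki}. For every large $B$, we may thus choose $x$ in the first sequence and $y$ in the second with
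\[ h(x)=nB+O(1),\qquad h(y)=mB+O(1). \]
Their CM fields differ, so $(x,y)$ lies on no modular curve.

The polynomials of bidegree at most $(m,n)$ which vanish at $(x,y)$ form a hyperplane of height $mh(x)+nh(y)+O(1)$. It has a basis $F_1,\dots,F_N$ with
\begin{equation}\label{eq:Siegel}
h(F_1)+\dots+h(F_N)\leq2mnB+O(1).
\end{equation}
Take the $F_i$ of least height, and let $P$ be an irreducible factor of it that vanishes at $(x,y)$. By Gelfond's inequality \cite[\S1.6]{BG},
\[ h(P)\leq\frac{2mn}{N}B+O(1)\leq2B. \]
As $2mn/N<\min\{m,n\}$, the polynomial $P$ is not proportional to $X-x$ or $Y-y$. It therefore defines a non-special curve, and its bidegree $(m',n')$ has $m',n'\geq1$. Theorem~\ref{thm:main} for this curve gives $nB/n'\leq2CB+O(1)$. So $C\geq1/2$, and $n'\geq n/3C$ when $B$ is large.

We now find a curve $V$ through $(x,y)$ of bidegree exactly $(m,n)$. If $(m',n')=(m,n)$, let $V$ be the curve $P=0$. Suppose otherwise. The multiples of $P$ of bidegree at most $(m,n)$ form a space of dimension at most $m(n+1-n')$. So at least $mn'\geq mn/3C$ of the $F_i$ are not divisible by $P$. By \eqref{eq:Siegel}, one of them, say $F_1$, has height at most $6CB+O(1)$. Scale $P$ and $F_1$ so that each has a coefficient equal to $1$.

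Consider the linear system of bidegree $(m,n)$ on $\pr\times\pr$ spanned by $F_1$ and the $X^iY^jP$ with $i\leq m-m'$ and $j\leq n-n'$. It has no fixed component. The ratios of its members include one of $X$ and $Y$. They also include $F_1/P$, which has a pole along a curve that is neither vertical nor horizontal. So the system is not composed with a pencil, and its general member is irreducible by Bertini's theorem. The reducible forms of bidegree $(m,n)$ make up a closed set depending only on $m$ and $n$. Hence some combination of the spanning polynomials, with integer coefficients of size $O(1)$, is irreducible of bidegree $(m,n)$. Let $V$ be the curve it defines.

In either case, $V$ passes through $(x,y)$ and has $\deg X=n$ and $\deg Y=m$. It is therefore non-special. Moreover $h(V)\leq(6C+2)B+O(1)$, so the required inequalities hold with $c=1/(6C+3)$ once $B$ is large. Finally, $h(V)\to\infty$ as $B\to\infty$, by Theorem~\ref{thm:main}.
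\end{proof}

\end{document}
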